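\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the sharp magnetic Hardy principle]{A short proof of the sharp Hardy uncertainty principle for covariant Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cassano and Fanelli on uniqueness and optimal gaussian bounds for electromagnetic Schr\"odinger evolutions which decay at two times. The iteration scheme of the earlier proofs is replaced by one convexity estimate, with an explicit radial weight that grows linearly at infinity. The magnetic field is no longer required to annihilate a fixed direction, and the result holds in every dimension.
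\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We study how fast a nonzero solution $u=u(x,t):\Rn\times[0,1]\to\C$ of
\begin{equation}\label{eq:main}
  \partial_tu=i(\Delta_A+V)u
\end{equation}
can decay at both ends of the time interval. Here $V=V(x,t)$ is bounded and complex-valued, and
\begin{equation*}
  \nabla_A:=\nabla-iA,\qquad \Delta_A:=\nabla_A^2,\qquad A=A(x):\Rn\to\Rn.
\end{equation*}
A free wave at time $1$ is, up to a dilation, a constant and two quadratic phases, the Fourier transform of its initial datum. The \textit{Hardy uncertainty principle} \cite{H} therefore has the following dynamical form:

{\it if $A\equiv0$, $V\equiv0$, $u(x,0)=O\big(e^{-|x|^2/\beta^2}\big)$ and $u(x,1)=O\big(e^{-|x|^2/\alpha^2}\big)$, then}
\begin{equation*}
  \alpha\beta<4\ \Rightarrow\ u\equiv0.
\end{equation*}
See \cite{CEKPV} for a real-variable proof and \cite{FM} for a survey.

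Escauriaza, Kenig, Ponce and Vega extended the $L^2$-version of this statement to a large class of bounded potentials $V$, with $A\equiv0$. They covered the range $\alpha\beta<2$ in \cite{EKPV2} and the range $\alpha\beta<4$ in \cite{EKPV3}, where they also found the optimal gaussian decay at intermediate times when $\alpha\beta\geq4$. Uniqueness can fail at $\alpha\beta=4$: there are examples with a complex potential \cite{EKPV3}, with real electric and magnetic potentials \cite{CF}, and with a real compactly supported potential \cite{FS}.

Magnetic fields were treated by Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela \cite{BFGRV} for $\alpha\beta<2$, and by Cassano and Fanelli \cite{CF} in the sharp range. The proof in \cite{CF} follows the plan of \cite{EKPV3}. After a change of gauge and an Appell transformation, it starts from the logarithmic convexity theorem of \cite{BFGRV} and improves the decay infinitely many times, by moving the center of the gaussian and averaging over the centers. Each step is justified by a mollification argument, and the limit of the resulting sequence of weights has then to be identified.

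Our purpose is to reach the same conclusions without any iteration. We write $B=(B_{jl})$, with $B_{jl}=\partial_jA^l-\partial_lA^j$, for the magnetic field, and $\|\cdot\|$ for the norm of $L^2(\Rn)$.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $A\in\mathcal C^1(\Rn;\Rn)$ and $V=V_1(x)+V_2(x,t)$, with $V_1$ real-valued and $V_2$ complex-valued. Assume that
\begin{gather}
  x^tB\in L^\infty(\Rn),\qquad V_1\in L^\infty(\Rn),\label{eq:hypB}\\
  e^{\lambda|x|}V_2\in L^\infty(\Rn\times[0,1])\quad\text{for all }\lambda>0.\label{eq:hypV}
\end{gather}
Let $u\in\mathcal C([0,1];L^2(\Rn))$ solve \eqref{eq:main}, and suppose that, for some $\alpha,\beta>0$,
\begin{equation}\label{eq:decay}
  K:=\big\|e^{|x|^2/\beta^2}u(0)\big\|+\big\|e^{|x|^2/\alpha^2}u(1)\big\|<\infty.
\end{equation}
\begin{itemize}
\item If $\alpha\beta<4$, then $u\equiv0$.
\item If $\alpha\beta\geq4$, then
\begin{equation}\label{eq:estimate}
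  \sup_{t\in[0,1]}\big\|e^{a(t)|x|^2}u(t)\big\|
  +\Big\|\sqrt{t(1-t)}\,\nabla_A\Big(e^{(a+\frac{i\dot a}{8a})|x|^2}u\Big)\Big\|_{L^2(\Rn\times[0,1])}
  \leq NK.
\end{equation}
Here
\begin{equation*}
  a(t)=\frac{\alpha\beta R}{2(\alpha t+\beta(1-t))^2+2R^2(\alpha t-\beta(1-t))^2},
\end{equation*}
$R$ is the smallest root of $\frac1{2\alpha\beta}=\frac R{4(1+R^2)}$, and $N$ depends only on $\alpha$, $\beta$, $M_V:=\|V\|_{L^\infty}$ and $M_B:=\|x^tB\|_{L^\infty}$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main result of \cite{CF} (Theorem 1.3 there). That result assumes in addition that $n\geq3$, that $A\in\mathcal C^{1,\eps}_{\rm loc}$, that $V_2$ has gaussian decay, and that
\begin{equation}\label{eq:xi}
  \xi^tB\equiv0\quad\text{for some unit vector }\xi.
\end{equation}
The exponent in the gradient term of \eqref{eq:estimate} is written as in \cite[Section 4.3]{CF} and \cite[Theorem 3]{EKPV3}; its parentheses are missing from the statement in the arXiv version of \cite{CF}.
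\end{remark}

\begin{remark}
Condition \eqref{eq:xi} is used in \cite{BFGRV,CF} to translate the weight along $\xi$, and it excludes all nonzero fields in the plane. It was recently relaxed in \cite{FSWZZ} to a smallness condition on $\xi^tB$, within the non-sharp range $\alpha\beta<2$. Our weights are radial, so no such condition arises. To our knowledge, the sharp result without \eqref{eq:xi} is new.
\end{remark}

The proof consists of three steps:
\begin{enumerate}
\item we prove a convexity estimate for radial weights of linear growth, assuming that a $2\times2$ matrix is positive semidefinite (Lemmata \ref{lem:commutator} and \ref{lem:convexity}); for such weights the heat flow justifies all the computations (Lemma \ref{lem:heat});
\item we join the desired gaussian weight to $|x|^2/(\alpha t+\beta(1-t))^2$ by an explicit path of gaussian weights for which the matrix is positive definite (Section \ref{sec:profiles});
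\item we run through this path very slowly as $|x|$ increases, and then make the weight linear (Lemma \ref{lem:weight}); one application of the convexity estimate gives both parts of the theorem.
\end{enumerate}
The construction in steps (2) and (3) is the new ingredient. The tools of step (1) are adaptations of known ones, which we prove in the form we need. The convexity method goes back to Agmon and Nirenberg \cite{AN}. Our version is modelled on \cite[Lemmas 2 and 3]{EKPV3}, the difference being that the multiplier $m$ below, which is $\dot\gamma/\gamma$ there, may depend on $x$. The magnetic commutator was computed in \cite{FV,BFGRV}. Parabolic regularization and convex truncation of a gaussian weight are used in \cite{EKPV2}, and the weighted bound for the heat flow is obtained by the method of Davies \cite{D}.

\section{Preliminary lemmata}\label{sec:prelim}
We set $(f,g):=\int f\bar g\,dx$ and $r:=|x|$, and split the magnetic gradient into its radial and tangential parts,
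\begin{equation*}
  \nabla_A^rf:=\frac xr\cdot\nabla_Af,\qquad \nabla_A^\tau f:=\nabla_Af-\frac xr\,\nabla_A^rf.
\end{equation*}
We take from the literature only the classical fact that $\Delta_A$ is essentially self-adjoint on $\mathcal C_c^\infty(\Rn)$ when $A\in\mathcal C^1$ (see \cite{LS}). Thus $L:=\Delta_A+V_1$ is self-adjoint and bounded above on $\cD:=\{f\in L^2:\Delta_Af\in L^2\}$, test functions are dense in $\cD$ for the graph norm, and $\|\nabla_Af\|^2=-(\Delta_Af,f)$ on $\cD$. Moreover, a distributional solution $u\in\mathcal C([0,1];L^2)$ of \eqref{eq:main} satisfies Duhamel's formula
\begin{equation}\label{eq:duhamel}
  u(t)=e^{i(t-t_0)L}u(t_0)+i\int_{t_0}^te^{i(t-s)L}F(s)\,ds,\qquad F:=V_2u.
\end{equation}
Let $X$ be the Hilbert space of those $f\in\cD$ for which $\|(1+r)f\|^2+\|\Delta_Af\|^2$ is finite. Multiplying by cutoffs, one sees that test functions are also dense in $X$.

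By a \emph{weight} we mean a smooth real function $\varphi$ on $\Rn\times[0,1]$, radial in $x$, such that $\varphi_r\geq0$ and $\varphi=c_1(t)r+c_2(t)$ outside some ball. We have
\begin{equation}\label{eq:conjugation}
  e^{\varphi}(\partial_t-i\Delta_A)e^{-\varphi}=\partial_t-\cS-\cA,
\end{equation}
where
\begin{equation*}
  \cS:=\varphi_t-iT,\qquad T:=2\nabla\varphi\cdot\nabla_A+\Delta\varphi,\qquad
  \cA:=i\big(\Delta_A+|\nabla\varphi|^2\big).
\end{equation*}
These operators are bounded from $X$ to $L^2$ and depend smoothly on $t$. The operator $\cS$ is symmetric, while $T$ and $\cA$ are skew-symmetric.

Given a weight $\varphi$ and a bounded continuous real function $m=m(x,t)$, define
\begin{equation}\label{eq:matrix}
  \cM:=\begin{pmatrix}
    \varphi_{rr}&\varphi_{rt}+\frac12m\varphi_r\\[3pt]
    \varphi_{rt}+\frac12m\varphi_r&\ \varphi_{tt}+m\varphi_t+4\varphi_r^2\varphi_{rr}
  \end{pmatrix}
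\end{equation}
and
\begin{equation*}
  \cE(f):=\int\Big(\cM\zeta\cdot\bar\zeta+\frac{2\varphi_r}r|\nabla_A^\tau f|^2\Big)dx,
  \qquad \zeta:=(-2i\nabla_A^rf,\,f).
\end{equation*}

\begin{lemma}\label{lem:commutator}
For all $f\in X$,
\begin{equation*}
  (\cS_tf,f)+2\Re(\cS f,\cA f)+\Re(\cS f,mf)
  \geq\cE(f)-\int\Big(\Delta^2\varphi+2M_B^2\frac{\varphi_r}r\Big)|f|^2dx.
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are continuous on $X$, so we may take $f\in\mathcal C_c^\infty$. Put $P:=\Re(\zeta_1\bar\zeta_2)=2\Im(\bar f\,\nabla_A^rf)$. Pointwise,
\begin{equation*}
  \Re(\bar f\,\cS f)=\varphi_t|f|^2+\varphi_rP,\qquad
  \Re(\bar f\,Tf)=\operatorname{div}\big(|f|^2\nabla\varphi\big).
\end{equation*}
Hence, integrating by parts in the second and third lines,
\begin{align*}
  (\cS_tf,f)+\Re(\cS f,mf)&=\int\big[(\varphi_{tt}+m\varphi_t)|f|^2+(\varphi_{rt}+m\varphi_r)P\big]dx,\\
  2\Re(\varphi_tf,\cA f)&=\int\varphi_{rt}P\,dx,\\
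  2\Re\big(-iTf,i|\nabla\varphi|^2f\big)&=\int4\varphi_r^2\varphi_{rr}|f|^2dx.
\end{align*}
For the remaining term, write $\nabla_l:=\partial_l-iA^l$. Since $[\nabla_l,\nabla_j]=iB_{jl}$, we have
\begin{equation*}
  [\nabla_l,T]=2\sum_j\big((\partial_j\partial_l\varphi)\nabla_j+i(\partial_j\varphi)B_{jl}\big)+\partial_l\Delta\varphi.
\end{equation*}
As $T$ is skew-symmetric and $\varphi$ is radial, it follows that
\begin{multline*}
  2\Re(-iTf,i\Delta_Af)=2\Re\sum_l\big([\nabla_l,T]f,\nabla_lf\big)\\
  =\int\Big[4\varphi_{rr}|\nabla_A^rf|^2
  +\frac{4\varphi_r}r\Big(|\nabla_A^\tau f|^2-\Im\big(f\,x^tB\,\overline{\nabla_Af}\big)\Big)
  -\Delta^2\varphi\,|f|^2\Big]dx.
\end{multline*}
Finally $x^tBx=0$, so that
\begin{equation*}
  \big|f\,x^tB\,\overline{\nabla_Af}\big|\leq M_B|f||\nabla_A^\tau f|
  \leq\tfrac12|\nabla_A^\tau f|^2+\tfrac12M_B^2|f|^2.
\end{equation*}
Adding the four identities gives the result.
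\end{proof}

\begin{lemma}[convexity]\label{lem:convexity}
Assume that, for some $t_*\in[0,1]$, some $\nu\geq0$ and some continuous function $\kappa=\kappa(t)\geq0$,
\begin{equation}\label{eq:conditions}
  \cM\geq0,\qquad
  \Delta^2\varphi+2M_B^2\frac{\varphi_r}r+\frac{m^2}4\leq\kappa,\qquad
  \sgn(t-t_*)\,m\geq-\nu.
\end{equation}
Let $f:[0,1]\to X\setminus\{0\}$ be Lipschitz, and set
\begin{equation*}
  g:=\partial_tf-\cS f-\cA f,\qquad G:=\frac{\|g\|}{\|f\|},\qquad J:=\int_0^1(\kappa+G+G^2)\,dt.
\end{equation*}
Then
\begin{align}
  \sup_{t\in[0,1]}\|f(t)\|&\leq\exp(e^\nu J)\max\{\|f(0)\|,\|f(1)\|\},\label{eq:conv1}\\
  \int_0^1t(1-t)\,\cE(f)\,dt&\leq(1+J)\sup_{t\in[0,1]}\|f(t)\|^2.\label{eq:conv2}
\end{align}
\end{lemma}

\begin{proof}
The functions $H:=\|f\|^2$ and $I:=(\cS f,f)$ are Lipschitz, and almost everywhere
\begin{align}
  \dot H&=2I+2\Re(g,f),\label{eq:Hdot}\\
  \dot I&=(\cS_tf,f)+2\Re(\cS f,\cA f)+2\|\cS f\|^2+2\Re(\cS f,g).\notag
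\end{align}
Put $w:=\frac12g-\frac14mf$ and $\psi:=\kappa+G^2$. We apply Lemma \ref{lem:commutator} and \eqref{eq:conditions}, and complete the square using $2\|w\|^2\leq\|g\|^2+\frac14\|mf\|^2$:
\begin{equation}\label{eq:Idot}
\begin{split}
  \dot I&\geq\cE(f)-\kappa H+\tfrac14\|mf\|^2+2\|\cS f\|^2+4\Re(\cS f,w)\\
  &\geq\cE(f)-\psi H+2\|\cS f+w\|^2.
\end{split}
\end{equation}
Two integrations by parts and \eqref{eq:Hdot} give
\begin{equation*}
  \int_0^1t(1-t)\dot I\,dt=\frac{H(0)+H(1)}2-\int_0^1H\,dt+\int_0^1(1-2t)\Re(g,f)\,dt.
\end{equation*}
The right-hand side is at most $\big(1+\int_0^1G\,dt\big)\sup H$, so \eqref{eq:Idot} implies \eqref{eq:conv2}.

To prove \eqref{eq:conv1}, let $\omega:=I/H$, $\mu:=(mf,f)/H$ and $\eta:=\Re(w,f)/H$. Then \eqref{eq:Hdot} reads $\dot H/H=2\omega+4\eta+\mu$, and $\|\cS f+w\|^2\geq(\omega+\eta)^2H$ by the Cauchy--Schwarz inequality. Since $\cE(f)\geq0$, \eqref{eq:Idot} yields
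\begin{equation*}
  \dot\omega\geq-\psi+2(\omega+\eta)^2-\omega(2\omega+4\eta+\mu)\geq-\psi-\mu\omega.
\end{equation*}
The function
\begin{equation*}
  Z(t):=\int_{t_*}^t\exp\Big(-\int_s^t\mu\Big)\psi(s)\,ds
\end{equation*}
solves $\dot Z+\mu Z=\psi$, and $|Z|\leq e^\nu\int_0^1\psi$ by the last condition in \eqref{eq:conditions}. Thus $(\omega+Z)\exp\int_0^t\mu$ is nondecreasing. For each $t$ it follows that either $\omega+Z\leq0$ on $[0,t]$, or $\omega+Z\geq0$ on $[t,1]$. On the other hand, by \eqref{eq:Hdot},
\begin{equation*}
  \Big|\frac d{dt}\log\|f\|-(\omega+Z)\Big|\leq G+|Z|,\qquad \int_0^1(G+|Z|)\,dt\leq e^\nu J.
\end{equation*}
Integrating over $[0,t]$ in the first case and over $[t,1]$ in the second, we obtain \eqref{eq:conv1}.
\end{proof}

The next lemma provides the functions to which Lemma \ref{lem:convexity} will be applied. Let $E_\lambda$ be the space with norm $\|v\|_\lambda:=\|e^{\lambda|x|}v\|$.

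\begin{lemma}\label{lem:heat}
Let $u$ be as in Theorem \ref{thm:main}, and set $u_\eps(t):=e^{\eps L}u(t)$ for $0<\eps\leq1$. For every $\lambda>0$:
\begin{itemize}
\item[(i)] $u_\eps$, $\nabla_Au_\eps$ and $\Delta_Au_\eps$ are Lipschitz functions of $t$ with values in $E_\lambda$;
\item[(ii)] as $\eps\to0$, we have $u_\eps\to u$ in $\mathcal C([0,1];L^2)$, $u_\eps(t)\to u(t)$ in $E_\lambda$ for $t=0,1$, and
\begin{equation*}
  \mathcal R_\eps:=\partial_tu_\eps-i(\Delta_A+V)u_\eps\to0\quad\text{in }L^2([0,1];E_\lambda).
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho:=\lambda\min\{|x|,r_0\}$, $v\in\cD$ and $\Re z>0$. From
\begin{equation*}
  (\Delta_Av,e^{2\rho}v)=-\|e^\rho\nabla_Av\|^2-2(e^\rho\nabla_Av,e^\rho v\nabla\rho)
\end{equation*}
and $|\nabla\rho|\leq\lambda$ we get
\begin{equation}\label{eq:davies}
  \Re(zLv,e^{2\rho}v)+\frac{\Re z}2\|e^\rho\nabla_Av\|^2\leq c(z)\|e^\rho v\|^2,
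  \quad c(z):=\frac{2\lambda^2|z|^2}{\Re z}+\|V_1\|_{L^\infty}\Re z.
\end{equation}
Apply this to $v=e^{szL}v_0$, $0<s\leq1$, use Gronwall's lemma, and let $r_0\to\infty$. The result is
\begin{equation}\label{eq:semigroup}
  \|e^{zL}v_0\|_\lambda\leq e^{c(z)}\|v_0\|_\lambda.
\end{equation}
By Cauchy's formula, each $L^je^{zL}=\partial_z^je^{zL}$ is then bounded on $E_\lambda$, locally uniformly in $\Re z>0$. Taking $z=1$ in \eqref{eq:davies}, we also find
\begin{equation}\label{eq:gradient}
  \|\nabla_Av\|_\lambda^2\leq2c(1)\|v\|_\lambda^2+2\|Lv\|_\lambda\|v\|_\lambda.
\end{equation}

By \eqref{eq:decay} and \eqref{eq:hypV}, $u(0),u(1)\in E_\lambda$ and $F\in L^\infty([0,1];E_\lambda)$ for all $\lambda$. Applying $L^je^{\eps L}$ to \eqref{eq:duhamel} with $t_0=0$, we see that $L^ju_\eps\in L^\infty([0,1];E_\lambda)$ for all $j\geq0$. The same is then true of
\begin{equation*}
  \partial_tL^ju_\eps=iL^{j+1}u_\eps+iL^je^{\eps L}F.
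\end{equation*}
So $u_\eps$ and $Lu_\eps$ are Lipschitz with values in $E_\lambda$, and (i) follows from \eqref{eq:gradient}.

The first limit in (ii) holds because $u([0,1])$ is compact in $L^2$. The functions $u_\eps(0)-u(0)$, $u_\eps(1)-u(1)$ and, for almost every $t$,
\begin{equation*}
  \mathcal R_\eps(t)=i\big(e^{\eps L}F(t)-V_2u_\eps(t)\big)
\end{equation*}
tend to zero in $L^2$. They are bounded in $E_{2\lambda}$, uniformly in $\eps$ and $t$, by \eqref{eq:semigroup} and \eqref{eq:hypV}. The inequality $\|v\|_\lambda^2\leq\|v\|\,\|v\|_{2\lambda}$ and dominated convergence give the other limits.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A path of gaussian profiles}\label{sec:profiles}
Let
\begin{equation*}
  \ell(t):=\alpha t+\beta(1-t),\qquad p(t):=\alpha t-\beta(1-t),
\end{equation*}
and let $t_*:=\beta/(\alpha+\beta)$ be the zero of $p$. For $0<\theta\leq1$, define
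\begin{equation*}
  q_\theta:=\theta\ell^2+(1-\theta)p^2,\qquad a_\theta:=\frac1{q_\theta},\qquad
  m_\theta:=\frac{\dot q_\theta}{q_\theta}=-\frac{\dot a_\theta}{a_\theta}.
\end{equation*}
All these profiles have the endpoint values $a_\theta(0)=\beta^{-2}$ and $a_\theta(1)=\alpha^{-2}$. Since $|p|\leq\ell$, $a_\theta$ is nonincreasing in $\theta$, and
\begin{equation}\label{eq:abounds}
  \ell^{-2}\leq a_\theta\leq\theta^{-1}\ell^{-2}.
\end{equation}
By Lagrange's identity,
\begin{equation}\label{eq:lagrange}
  2q_\theta\ddot q_\theta-\dot q_\theta^2=4\theta(1-\theta)(\ell\dot p-\dot\ell p)^2=16\alpha^2\beta^2\theta(1-\theta).
\end{equation}
In particular $\dot q_\theta^2\leq2q_\theta\ddot q_\theta\leq4(\alpha+\beta)^2q_\theta$. Moreover $p\dot p$ has the sign of $t-t_*$, so $\sgn(t-t_*)\dot q_\theta\geq-2\theta\ell|\dot\ell|\geq-2q_\theta|\dot\ell|/\ell$. Hence
\begin{equation}\label{eq:mbounds}
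  \frac{m_\theta^2}4\leq(\alpha+\beta)^2a_\theta,\qquad
  \sgn(t-t_*)\,m_\theta\geq-\nu,\qquad\text{where }\nu:=\frac{2|\alpha-\beta|}{\min\{\alpha,\beta\}}.
\end{equation}

For $\varphi=a_\theta r^2$ and $m=m_\theta$, formula \eqref{eq:matrix} gives
\begin{equation}\label{eq:Gamma}
  \cM=\begin{pmatrix}1&0\\0&r\end{pmatrix}\Gamma_\theta\begin{pmatrix}1&0\\0&r\end{pmatrix},\qquad
  \Gamma_\theta:=\begin{pmatrix}2a_\theta&\dot a_\theta\\ \dot a_\theta&\ \ddot a_\theta-\dot a_\theta^2/a_\theta+32a_\theta^3\end{pmatrix}.
\end{equation}
By \eqref{eq:lagrange},
\begin{equation}\label{eq:det}
  \det\Gamma_\theta=a_\theta^4\big(64+\dot q_\theta^2-2q_\theta\ddot q_\theta\big)
  =16a_\theta^4\big(4-\alpha^2\beta^2\theta(1-\theta)\big).
\end{equation}
(In the notation of \cite{EKPV3,CF}, this determinant is $2a_\theta^2F(a_\theta)$.) We call $\theta\in(0,1]$ \emph{admissible} if $\Gamma_\sigma$ is positive definite along the whole path from $\theta$ to $1$, that is, if
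\begin{equation}\label{eq:admissible}
  \alpha^2\beta^2\sigma(1-\sigma)<4\qquad\text{for all }\sigma\in[\theta,1].
\end{equation}

\subsection{The weight}\label{sec:weight}
We now turn the path into a single weight.

\begin{lemma}\label{lem:weight}
Let $\theta$ be admissible. For every sufficiently large $k$, there are a weight $\varphi$ and a bounded continuous function $m$ such that
\begin{equation}\label{eq:weight}
  0\leq\varphi\leq a_\theta r^2\ \text{ everywhere},\qquad
  \varphi=a_\theta r^2\ \text{ and }\ m=m_\theta\ \text{ for }r\leq k,
\end{equation}
and \eqref{eq:conditions} holds with the above $t_*$ and $\nu$, and with
\begin{equation*}
  \kappa=\kappa_\theta:=1+\big(6M_B^2+(\alpha+\beta)^2\big)a_\theta.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[\theta,1]$, equal to $\theta$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix also a smooth $h:[0,\infty)\to\R$ with $h(y)=y^2$ on $[0,1]$, $0\leq h''\leq2$, and $h''=0$ on $[2,\infty)$. Then $0\leq h'(y)\leq2y$ and $0\leq h(y)\leq y^2$. Define
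\begin{equation*}
  \sigma(r):=\chi\Big(\frac{\log r}{\log k}\Big),\qquad
  \varphi:=k^6h\Big(k^{-3}r\sqrt{a_{\sigma(r)}(t)}\Big),\qquad m:=m_{\sigma(r)}(t),
\end{equation*}
with $\sigma(0):=\theta$ and $k^2>1+\max a_\theta$. Since $a_{\sigma(r)}\leq a_\theta$, \eqref{eq:weight} holds. The function $\varphi$ is smooth, and affine in $r$ for large $r$. In view of \eqref{eq:mbounds}, it remains to check that, for large $k$,
\begin{equation}\label{eq:tocheck}
  \cM\geq0,\qquad 0\leq\varphi_r/r\leq3a_\theta,\qquad \Delta^2\varphi\leq1.
\end{equation}

{\bf The region $r\leq k^2$.} Here $\varphi=a_{\sigma(r)}(t)\,r^2$. The function $(\sigma,t)\mapsto a_\sigma(t)$ is smooth and positive on the compact set $[\theta,1]\times[0,1]$, and $r^j\sigma^{(j)}(r)=O(1/\log k)$ for $1\leq j\leq4$. Therefore, as $k\to\infty$,
\begin{equation*}
  \frac{\varphi_r}r=2a_\sigma+o(1),\qquad\varphi_{rr}=2a_\sigma+o(1),\qquad
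  \frac{\varphi_{rt}}r=2\dot a_\sigma+o(1),
\end{equation*}
uniformly in $r$ and $t$, while $\varphi_t=\dot a_\sigma r^2$ and $\varphi_{tt}=\ddot a_\sigma r^2$. So $\cM$ is given by \eqref{eq:Gamma}, with $\Gamma_{\sigma(r)}+o(1)$ in place of $\Gamma_\theta$. By \eqref{eq:det}, \eqref{eq:admissible} and compactness, the matrices $\Gamma_\sigma(t)$ are uniformly positive definite. Finally, $\Delta^2\varphi$ vanishes for $r\leq k$ and is $O(r^{-2})=O(k^{-2})$ for $k\leq r\leq k^2$. This proves \eqref{eq:tocheck} for large $k$.

{\bf The region $r\geq k^2$.} Here $\varphi=k^6h(k^{-3}r/\ell)$ and $m=2b$, where $b:=\dot\ell/\ell$. Differentiating $\varphi_t=-br\varphi_r$ and using $\dot b=-b^2$, we find
\begin{equation*}
  \varphi_{rt}+b\varphi_r=-br\varphi_{rr},\qquad\varphi_{tt}+2b\varphi_t=b^2r^2\varphi_{rr}.
\end{equation*}
Since $h$ is convex,
\begin{equation*}
  \cM=\varphi_{rr}\begin{pmatrix}1&-br\\-br&\ b^2r^2+4\varphi_r^2\end{pmatrix}\geq0.
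\end{equation*}
Also $0\leq\varphi_r/r\leq2\ell^{-2}\leq2a_\theta$. The fourth derivatives of $h(|x|)$ are bounded on $\Rn$, so $\Delta^2\varphi=O(k^{-6})$, and \eqref{eq:tocheck} follows again.
\end{proof}

\subsection{The main estimate}\label{sec:estimate}
We may assume that $u\not\equiv0$. By \eqref{eq:duhamel} and Gronwall's lemma, $u(t_0)\neq0$ for every $t_0$, and so $c_0:=\min_t\|u(t)\|>0$.

Fix an admissible $\theta$, take $\varphi$ and $m$ from Lemma \ref{lem:weight}, and put $f:=e^\varphi u_\eps$. As $\varphi$ grows linearly, Lemma \ref{lem:heat}(i) with $\lambda$ large shows that $f$ is Lipschitz with values in $X$. For small $\eps$ we have $\|f\|\geq\|u_\eps\|\geq c_0/2$, so Lemma \ref{lem:convexity} applies. By \eqref{eq:conjugation},
\begin{equation*}
  g=iVf+e^\varphi\mathcal R_\eps,\qquad G\leq M_V+2c_0^{-1}\|e^\varphi\mathcal R_\eps\|.
\end{equation*}
Hence Lemma \ref{lem:heat}(ii) and \eqref{eq:weight} give
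\begin{gather*}
  \limsup_{\eps\to0}J\leq J_\theta:=M_V+M_V^2+\int_0^1\kappa_\theta\,dt,\\
  \limsup_{\eps\to0}\,\max\{\|f(0)\|,\|f(1)\|\}\leq K.
\end{gather*}
Neither bound depends on $k$.

For $r<k$ we have $f=e^{a_\theta r^2}u_\eps$, and $\cM$ is given by \eqref{eq:Gamma}. Since $\det\Gamma_\theta\geq0$, in this ball
\begin{equation*}
  \cM\zeta\cdot\bar\zeta\geq2a_\theta\Big|\zeta_1+\frac{\dot a_\theta r}{2a_\theta}\zeta_2\Big|^2
  =8a_\theta\Big|\nabla_A^rf+\frac{i\dot a_\theta r}{4a_\theta}f\Big|^2,
  \qquad\frac{2\varphi_r}r=4a_\theta.
\end{equation*}
The integrand of $\cE(f)$ is nonnegative everywhere. By \eqref{eq:abounds}, therefore,
\begin{equation*}
  \cE(f)\geq\frac4{(\alpha+\beta)^2}\int_{|x|<k}|\nabla_A(W_\theta u_\eps)|^2dx,\qquad
  W_\theta:=e^{\left(a_\theta+\frac{i\dot a_\theta}{8a_\theta}\right)|x|^2}.
\end{equation*}
We now let $\eps\to0$ in \eqref{eq:conv1} and \eqref{eq:conv2}, keeping only the ball $|x|<k$ on the left-hand sides. The gradient bound passes to the limit by weak lower semicontinuity, because $\nabla_A(W_\theta u_\eps)\to\nabla_A(W_\theta u)$ in distributions. Letting then $k\to\infty$, we obtain, for every admissible $\theta$,
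\begin{align}
  \sup_{t\in[0,1]}\big\|e^{a_\theta(t)|x|^2}u(t)\big\|&\leq\exp(e^\nu J_\theta)K,\label{eq:key1}\\
  \big\|\sqrt{t(1-t)}\,\nabla_A(W_\theta u)\big\|_{L^2(\Rn\times[0,1])}
  &\leq\frac{\alpha+\beta}2\sqrt{1+J_\theta}\,\exp(e^\nu J_\theta)K.\label{eq:key2}
\end{align}

\subsection{Conclusion of the proof}\label{sec:conclusion}
It only remains to see which $\theta$ are admissible.

{\bf Case 1: $\alpha\beta<4$.} Since $\sigma(1-\sigma)\leq\frac14$, every $\theta\in(0,1]$ is admissible. The functions $\theta a_\theta$ are bounded by $\ell^{-2}$, and tend to zero as $\theta\to0$ at every $t\neq t_*$. By dominated convergence, $J_\theta=o(1/\theta)$. On the other hand $a_\theta(t_*)=\theta^{-1}\ell(t_*)^{-2}$. Thus, for every $\delta>0$, \eqref{eq:key1} gives
\begin{equation*}
  \|u(t_*)\|_{L^2(|x|>\delta)}\leq K\exp\Big(e^\nu J_\theta-\frac{\delta^2}{\theta\,\ell(t_*)^2}\Big)\longrightarrow0
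  \qquad\text{as }\theta\to0.
\end{equation*}
Hence $u(t_*)=0$, which contradicts $c_0>0$. We conclude that $u\equiv0$.

{\bf Case 2: $\alpha\beta\geq4$.} The equation for $R$ reads $\alpha\beta R=2(1+R^2)$, and its smallest root lies in $(0,1]$. Set $\theta_*:=(1+R^2)^{-1}\in[\frac12,1)$. Then
\begin{equation*}
  \alpha^2\beta^2\theta_*(1-\theta_*)=4,\qquad a_{\theta_*}=\frac{1+R^2}{\ell^2+R^2p^2}=a.
\end{equation*}
As $\sigma(1-\sigma)$ is strictly decreasing on $[\frac12,1]$, every $\theta\in(\theta_*,1]$ is admissible. For these $\theta$ we have $a_\theta\leq2\ell^{-2}$, so $J_\theta$ is bounded in terms of $\alpha$, $\beta$, $M_V$ and $M_B$. Let $\theta\downarrow\theta_*$, using monotone convergence in \eqref{eq:key1} and weak lower semicontinuity in \eqref{eq:key2}. This gives \eqref{eq:estimate} and completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
Positivity is needed along the whole path in \eqref{eq:admissible}. When $\alpha\beta>4$, the matrix $\Gamma_\theta$ is also positive definite for $\theta<1-\theta_*$. Yet \eqref{eq:key1} cannot hold for all such $\theta$: by the argument of Case 1, it would rule out the free gaussian waves which satisfy \eqref{eq:decay}. That formal convexity inequalities may lead to false conclusions was pointed out in \cite[Section 6]{EKPV2}. In the present proof, $\alpha\beta=4$ is the value at which the path from $\theta=1$ towards $\theta=0$ is first interrupted.
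\end{remark}

\end{document}
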